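\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Anomalous dissipation at a flat wall]{Anomalous dissipation at a flat wall\\ in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

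\begin{document}

\begin{abstract}
We construct smooth solutions of the two-dimensional Navier--Stokes equations in a periodic channel that start from rest, are driven by forces converging in $C_tH^\sigma_x$ for some $\sigma>0$, and dissipate a fixed amount of energy as the viscosity vanishes. The walls are flat and at rest, with no-slip or critical Navier-friction conditions. The velocities obey a uniform structure function bound, are uniformly smooth in the interior, and converge strongly to a dissipative weak Euler solution. All of the energy is lost at the wall. With free-slip walls, or with no walls, any such forces give a dissipation that decays like a power of the viscosity.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega=\T\times(0,1)$, where $\T=\R/2\pi\mathbb{Z}$, with coordinates $(x,y)$. We study the forced Navier--Stokes system
\be\label{NS}
\p_tu^\nu+u^\nu\cdot\nabla u^\nu=-\nabla p^\nu+\nu\Delta u^\nu+f^\nu,\qquad \nabla\cdot u^\nu=0\qquad\text{in }\Omega.
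\ee
At the walls we impose either the no-slip condition
\be\label{noslip}
u^\nu=0\qquad\text{on }\p\Omega,
\ee
or Navier friction with a slip length at most of the order of the viscosity,
\be\label{navier}
u^\nu_2=0,\qquad \p_{\hat n}u_1^\nu=-\alpha^\nu u_1^\nu\qquad\text{on }\p\Omega,\qquad \alpha^\nu\ge c_0/\nu .
\ee
Here $\hat n$ is the outer normal, and $\alpha^\nu$ and $c_0>0$ are constants. We regard \eqref{noslip} as the case $\alpha^\nu=\infty$.

Drivas and Nguyen \cite{DN19}, building on Constantin and Vicol \cite{CV18}, showed that an interior bound on the second-order structure function,
\be\label{SF}
\int_0^T\!\!\int_U|u^\nu(z+r,t)-u^\nu(z,t)|^2\,dz\,dt\le C_U|r|^{\zeta_2},\qquad U\Subset\Omega,\quad \zeta_2>0,
\ee
forces weak inviscid limits to solve the Euler equations. Their theorem permits the limit to lose energy, but does not say whether this ever happens. In the plane and without walls it does not. For convergent data and forces bounded in $L^2_{t,x}$, strong convergence of the velocities on $\T^2$ excludes anomalous dissipation \cite{LMP21,JLLL24}; see also \cite{AD06,CLLS16,DP24,DP25}. Barker, Lopes Filho and Nussenzveig Lopes \cite{BLL26} have localized such results to the interior of a no-slip domain. The rigorous examples of anomalous dissipation for forced flows in \cite{BD23,C23} are three-dimensional and involve no boundary.

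All of these planar results rest on the enstrophy balance, which a no-slip wall destroys. Whether a smooth wall can thereby produce an anomaly is an old question, and simulations have pointed both ways \cite{NFS11,CB26}. A boundary-driven anomaly was recently found for a hydrostatic model with only horizontal viscosity \cite{BBT26}. For \eqref{NS} with a smooth wall, bounded energy and forces converging in $L^2$, we know of no earlier example. We give one. Write $I=(-\frac12,\frac12)$.

\begin{thm}\label{theorem}
There are $\sigma\in(0,\frac12)$ and fields $u,f$ with the following property. For either \eqref{noslip} or \eqref{navier}, and for every sufficiently small $\nu>0$, there are a smooth force $f^\nu$ and a smooth solution $u^\nu$ of \eqref{NS}, both $1$-periodic in time, with $u^\nu|_{t=-1/2}=0$, such that as $\nu\to0$:
\begin{enumerate}[label={\rm(\roman*)}]
\item $f^\nu\to f$ in $C(\bar I;H^\sigma(\Omega))$.
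\item $u^\nu$ is bounded in $L^\infty(I;L^2(\Omega))\cap L^2(I;H^\sigma(\Omega))$. It converges to $u$ in $L^p(I;L^2(\Omega))$ for all $p<\infty$, and in $C^\infty$ on compact subsets of $(\bar I\times\bar\Omega)\setminus\{t=y=0\}$.
\item $u$ is a weak Euler solution with force $f$. Its kinetic energy jumps down by $\pi/200$ at $t=0$.
\item The dissipation is anomalous:
\be\label{anomaly}
\lim_{\nu\to0}\ \nu\int_I\!\int_\Omega|\nabla u^\nu|^2=\frac{\pi}{200}.
\ee
More precisely, $\nu|\nabla u^\nu|^2$ converges as a measure to $\frac1{400}\,\delta_{t=0}\otimes dx\otimes\delta_{y=0}$.
\item For every $c>0$, the dissipation within distance $c\nu$ of $\p\Omega$ tends to zero.
\end{enumerate}
\end{thm}

By (ii), the bound \eqref{SF} holds with $\zeta_2=2$ in the interior and with $\zeta_2=2\sigma$ up to the boundary. So the dissipative alternative allowed by \cite{DN19} occurs already in two dimensions, and the implication ``compactness excludes dissipation'' is false at a smooth wall. Since the solutions are periodic in time, \eqref{anomaly} is also a zeroth law for long-time averages at bounded energy. The next statement, a version of the classical argument of \cite{AD06}, shows that the wall is responsible.

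\begin{prop}\label{prop}
Let $0<\sigma<\frac12$. Let $u^\nu$ be smooth solutions of \eqref{NS} that start from rest, on $\T^2$ or in $\Omega$ with the free-slip condition $u_2^\nu=\p_yu_1^\nu=0$ on $\p\Omega$. If $f^\nu$ is bounded in $L^2(I;H^\sigma)$, then
\[
\nu\int_I\|\nabla u^\nu\|_{L^2}^2\,dt\le C\nu^{\sigma/(2+\sigma)} .
\]
\end{prop}

Theorem \ref{theorem} has two limitations. The forces converge but depend on $\nu$, and the Euler flow becomes singular. In particular we do not settle whether the inviscid limit can fail while the Euler solution stays smooth up to the wall.

The proof exploits a gap between two time scales. A wall jet of unit energy and width $\ell$ is damped by interior viscosity in a time $\ell^2/\nu$. If the jet carries a travelling disturbance of comparable size, the Stokes layer beneath it removes its energy in a time $\ell^{7/4}\nu^{-1/2}$. For $\nu^{1/2}\ll\ell\ll\nu^{2/7}$ the first time is long and the second is short. We take $\ell\approx\nu^{5/16}$. Two things must then be done with almost no force. First, the energy has to be brought to the scale $\ell$. We do this with short waves that are amplified and then damped by the mechanism of Orr \cite{O07}, and whose cubic energy flux reshapes the jet. Second, the loss in the Stokes layer has to be drawn from the jet. For this we replace the lower edge of the jet by a fine row of vortices. A slight modulation of their strengths produces a drag, under which the row drifts away from the wall and consumes the jet.

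Several ingredients are borrowed. The phase that follows the mean flow is taken from the theory of inviscid damping \cite{BM15,IJ20}. Smoothing point vortices is classical; see \cite{SV10}, and \cite{G19} for periodic rows. The solvability condition in the periodic boundary layer goes back to Batchelor and Wood \cite{B56,W57}. We prove everything that we use.

\section{Proof of Theorem \ref{theorem}}

We write $\nabla^\perp=(-\p_y,\p_x)$, $v^\perp=(-v_2,v_1)$ and $\cR(u)=\p_tu+u\cdot\nabla u$. The average in the periodic variable is $\av{\cdot}$. We write $v\equiv\tilde v$ if $v-\tilde v$ is the gradient of a function periodic in $x$. The Leray projector $\PP$ of $\Omega$ is bounded on $H^s$ for $0\le s\le1$. Any smooth solenoidal field that obeys the boundary condition solves \eqref{NS} with
\be\label{force}
f^\nu=\PP\big(\cR(u^\nu)-\nu\Delta u^\nu\big),
\ee
so our task is to build the velocity.

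A \emph{ramp} of duration $\tau$ between parallel flows $U(y)e_1$ and $\tilde U(y)e_1$ is their convex combination with a weight that is a smooth step in time, constant near both ends. It satisfies $\|\cR\|_{L^2}\le C\|U-\tilde U\|_{L^2}/\tau$.

For a small $\kappa>0$ we set
\[
h_j=2^{-j},\qquad \ell_j=h_j^5,\qquad M_j=2^{\kappa j},\qquad \tau_j=M_j^{-1/8}.
\]
Each lemma below has a large parameter, called $M$, $M_j$ or $N$. \emph{The symbols $O(\cdot)$ and $\gtrsim$ hide a power of this parameter.} The exponent may depend on the number of derivatives involved, but not on $\kappa$. Bounds written with $\le C$ hide no such power. Only finitely many such estimates are used, and $\kappa$ is chosen at the end, so small that each hidden factor is below $h_j^{-1/10}$, or below $\ve^{-1/10}$ with $\ve$ as in \eqref{params}.

We begin with a single wave pulse. It applies a prescribed Reynolds stress to a monotone shear flow, provided that the stress does no net work.

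\begin{lemma}\label{pulse}
Let $M\ge2$, $0<h\le1$ and $h^{-4}\le T\le h^{-5}$. Let $U,\rho,a\in C_c^\infty(0,3M)$ be $O(1)$ with all derivatives. Assume that $a=1$ on an interval containing $\supp\rho$, that $U'\le-M^{-2}$ on $\supp a$, and that $\int\rho U'\,dy=0$. Then there is a smooth solenoidal field $u$, $2\pi h$-periodic in $x$, which equals $Ue_1$ for $t\le-T$ and for $y\notin\supp a$, equals $U^+(y)e_1$ for $t\ge T$, and satisfies
\begin{gather}
U^+=U-h^3\rho'+O(h^4),\qquad \cR(u)\equiv O(h^4/T),\label{pulse1}\\
u=Ue_1+O(h),\qquad \nabla_{t,x,y}^ku=O\big((T/h)^{k-1}\big)\quad(k\ge1).\label{pulse2}
\end{gather}
The errors in \eqref{pulse1} are uniform and vanish for $y\notin\supp a$.
\end{lemma}

\begin{proof}
\textbf{Step 1: equations.} We look for
\[
\tilde u=V(t,y)e_1+w,\qquad w=h^2\nabla^\perp\big[\varphi(t,\theta,y)\big],\qquad \theta=\frac{x-\Phi}{h},\qquad \Phi=\int_0^tV\,dt',
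\]
with $\av{\varphi}=0$. Put $D=h\p_y-\Phi_y\p_\theta$, so that $w=h(-D\varphi,\varphi_\theta)$. On functions of $(t,\theta,y)$, the operator $\p_t+V\p_x$ acts as $\p_t$, and $w\cdot\nabla$ acts as $h(\varphi_\theta\p_y-\varphi_y\p_\theta)$. If $q$ is the vorticity of $w$, the Euler equations become
\begin{align}
q&=\varphi_{\theta\theta}+D^2\varphi,\label{e1}\\
q_t&=hV_{yy}\varphi_\theta-h\big(\varphi_\theta q_y-\varphi_yq_\theta-\av{\varphi_\theta q_y-\varphi_yq_\theta}\big),\label{e2}\\
V_t&=-R_y,\qquad R=h^2\av{\Phi_y\varphi_\theta^2-h\varphi_\theta\varphi_y}.\label{e3}
\end{align}
Suppose that \eqref{e1} holds and that \eqref{e2} and \eqref{e3} hold with errors $E_2$ and $E_3$. Then
\be\label{errs}
\cR(\tilde u)\equiv(E_3,\ h\,\p_\theta^{-1}E_2),
\ee
because the two sides have the same curl and their first components have the same average in $x$.

\medskip\noindent\textbf{Step 2: expansion in $h$.} Set
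\[
S=a\sin\theta+b\sin2\theta,\qquad b=\frac{8U'}{3\pi}\int_0^y\rho U'\,dy',\qquad \Lambda=1+t^2U'^2 .
\]
Since $\int\rho U'=0$, we have $a=1$ on $\supp b$. We solve \eqref{e1}--\eqref{e3} in formal series $V=\sum h^nV_n$, $\varphi=\sum h^n\varphi_n$, and so on, with $V|_{t=-\infty}=U$ and $q|_{t=0}=S_{\theta\theta}$. Thus
\[
V_0=U,\qquad V_1=0,\qquad q_0=S_{\theta\theta},\qquad\varphi_0=S/\Lambda .
\]
Let $\mathcal S^m$ be the class of trigonometric polynomials in $\theta$, supported in $y\in\supp a$, all of whose derivatives are $O((1+|t|)^m)$. We claim that $q_n\in\mathcal S^0$ and $\varphi_n\in\mathcal S^{-2}$, and that $\p_tV_n\in\mathcal S^{-3}$ and $\Phi_n\in\mathcal S^1$ for $n\ge1$.

Assume this below order $n$. The right sides of \eqref{e2} and \eqref{e3} at order $n$ involve only lower orders, and lie in $\mathcal S^{-2}$ and $\mathcal S^{-3}$. Integration in time gives $q_n$, $V_n$ and $\Phi_n$. Then \eqref{e1} expresses $\Lambda\p_\theta^2\varphi_n$ as $q_n$ plus terms that are linear in the $\varphi_m$ with $m<n$ and at most quadratic in $\Phi$. These terms lie in $\mathcal S^0$ and have zero average. Division by $\Lambda$ gives $\varphi_n\in\mathcal S^{-2}$.

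\medskip\noindent\textbf{Step 3: the net stress.} The coefficient $R_2=tU'\av{S_\theta^2}/\Lambda^2$ is odd in $t$, so $\int R_2\,dt=0$. The function $\varphi_0$ is odd in $\theta$, so
\[
R_3=2tU'\av{\varphi_{0\theta}\varphi_{1\theta}}=-2tU'\av{\varphi_0\varphi_{1\theta\theta}} .
\]
By \eqref{e1}, $\Lambda\varphi_{1\theta\theta}=q_1+2tU'\varphi_{0y\theta}+tU''\varphi_{0\theta}$, and the last two terms are even in $\theta$. Hence $U'R_3=\p_t(\Lambda^{-1})\av{Sq_1}$. We integrate by parts in $t$ and use \eqref{e2}:
\[
U'\!\int R_3\,dt=-\int\av{\varphi_0\p_tq_1}\,dt=\int\av{\varphi_0(\varphi_{0\theta}q_{0y}-\varphi_{0y}q_{0\theta})}\,dt=\p_y\int\av{\varphi_0\varphi_{0\theta}q_0}\,dt .
\]
Now $\av{\varphi_0\varphi_{0\theta}q_0}=-\av{S_\theta^3}/(2\Lambda^2)$, with $\av{S_\theta^3}=\frac32a^2b=\frac32b$, and $\int\Lambda^{-2}dt=\pi/(2|U'|)$. Therefore
\be\label{net}
U'\!\int R_3\,dt=\p_y\Big(\frac{3\pi b}{8U'}\Big)=\rho U' .
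\ee

\medskip\noindent\textbf{Step 4: truncation.} Truncate $V$ and $\varphi$ after order $h^8$ and define $q$ by \eqref{e1}. Then $E_2$ and $E_3$ are $O(h^9)$ uniformly in time. By \eqref{net}, $U^+:=V|_{t=+\infty}$ satisfies the first relation in \eqref{pulse1}. Let $\chi$ be supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. Define
\[
u=\tilde Ve_1+\chi(t/T)\,w,\qquad \tilde V=\chi(t/T)V+(1-\chi(t/T))\,V|_{t=\pm\infty}\quad\text{for }\pm t>0 .
\]
For $T/2\le|t|\le T$ we have
\[
w,\ \p_xw=O(T^{-1}),\qquad w\cdot\nabla w,\ V_t,\ \tilde V_t=O(T^{-3}),\qquad \tilde V-V,\ \p_y(\tilde V-V)=O(T^{-2}).
\]
It follows that $\cR(u)=\chi\cR(\tilde u)+O(T^{-2})$. By \eqref{errs}, $\cR(u)\equiv O(h^9+T^{-2})=O(h^4/T)$. Finally $w=O(h/(1+|t|))$, and each derivative costs a factor $O((1+|t|)/h)$. This gives \eqref{pulse2}.
\end{proof}

Next we concentrate a jet at constant energy. Fix a smooth step $\vartheta$ with $\vartheta=0$ on $(-\infty,\frac12]$ and $\vartheta=1$ on $[1,\infty)$. Let $P$ be smooth and nonincreasing on $[0,\infty)$, with $P=1$ on $[0,\frac12]$ and $P=0$ on $[2,\infty)$. Set
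\[
Z_j(y)=\ell_j^{-1/2}P(y/\ell_j)\,\vartheta(M_jy/\ell_j).
\]

\begin{lemma}\label{stage}
For large $j$ there is a smooth solenoidal field $u$, on a time interval of length $3\tau_j$, which equals $Z_je_1$ near the initial time and $Z_{j+1}e_1$ near the final time. It is supported in $0<y<3M_j\ell_j$ and has period $2\pi h_j\ell_j$ in $x$. With norms taken over $\T\times\R$, we have $\cR(u)\equiv\mathcal F$, where
\be\label{stageb}
\|\mathcal F\|_{L^2}\le CM_j^{-3/8},\qquad\|\Delta u\|_{L^2}=O(\ell_j^{-3.1}),\qquad\|u\|_{H^3}+\|\p_tu\|_{H^1}\le\ell_j^{-C}.
\ee
Moreover $\frac12\|u(t)\|_{L^2}^2\to\pi\int_0^\infty P^2$ as $j\to\infty$, uniformly in $t$.
\end{lemma}

\begin{proof}
We drop the index $j$ and measure lengths, velocities and times in the units $\ell$, $\ell^{-1/2}$ and $\ell^{3/2}$. For $s\in[0,1]$ let
\[
Q(s,y)=32^{s/2}P(32^sy),\qquad\rho_0=-\int_0^y\p_sQ\,dy' .
\]
Then $|\rho_0|\le C\min(y,1)$, and $\int\rho_0Q_y=\int Q\,\p_sQ=0$ because $\int Q^2$ does not depend on $s$.

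We tilt the profile slightly. Choose $E\in C_c^\infty(0,3M)$ with $|E|\le3M$, with derivatives $O(1)$, and with $E'=-1$ on $[1/M,5M/2]$. Put
\[
U(s,y)=Q\,\vartheta(My)+M^{-2}E .
\]
Then $U_y\le-M^{-2}$ on $[1/M,5M/2]$. Let $a$ be a cutoff supported in this interval and equal to $1$ on $[2/M,2M]$. Let $\chi$ be a cutoff supported in $[2/M,2M]$ and equal to $1$ on $[3/M,M]$, with $|\chi'|\le C/y$. Since $\chi=1$ on $\supp Q_y$, we have $|\int\chi\rho_0U_y|\le C/M$. Also $\int Q_yU_y\ge\int Q_y^2\ge c>0$. So there is $\gamma(s)$ with $|\gamma|\le C/M$ such that
\[
\rho=\chi\rho_0-\gamma Q_y\qquad\text{satisfies}\qquad\int\rho U_y\,dy=0 .
\]
Furthermore
\be\label{mismatch}
\|\p_sU+\rho_y\|_{L^2}=\big\|(\vartheta(My)-\chi)\p_sQ+\chi'\rho_0-\gamma Q_{yy}\big\|_{L^2}\le CM^{-1/2}.
\ee

The profiles $U(0)$ and $U(1)$ are within $CM^{-1/2}$ in $L^2$ of the rescaled $Z_j$ and $Z_{j+1}$. We join each pair by a ramp of physical duration $\tau$. To pass from $U(0)$ to $U(1)$, let $T=\tau h^{-9/2}/3$, which lies in $[h^{-4},h^{-5}]$. For $s=0,h^3,\dots,1-h^3$ in turn, apply Lemma \ref{pulse} to $U(s)$ and $\rho(s)$, and then ramp from $U^+$ to $U(s+h^3)$ in time $T$. The physical duration of all these steps is $3Th^{-3}\ell^{3/2}=\tau$.

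By \eqref{pulse1} and \eqref{mismatch}, the force needed has size at most $(h^3/T)(CM^{-1/2}+O(h))$ in $L^2$, averaged in $x$. Returning to physical units multiplies this norm by $C\ell^{-3/2}$, and $\ell^{-3/2}h^3/T=3/\tau$. This proves the first bound in \eqref{stageb}. By \eqref{pulse2}, $\|\Delta u\|_{L^2}=O(\ell^{-2}T/h)=O(\ell^{-3.1})$, and the third bound holds as well. The statement about the energy holds because, in the rescaled variables, $u$ stays within $CM^{-1/2}+O(h)$ of some $Q(s)e_1$.
\end{proof}

We turn to the row of vortices. On the cylinder $\T\times\R$, with points $z=(z_1,z_2)$, the Green function of the Laplacian is
\be\label{green}
G(z)=\frac1{4\pi}\log(\cosh z_2-\cos z_1)=\frac{|z_2|-\log2}{4\pi}-\sum_{k\ge1}\frac{e^{-k|z_2|}\cos kz_1}{2\pi k}.
\ee
Let $\mathcal H$ be the Banach space of bounded harmonic functions on $\T\times(-1,1)$. In the next lemma, $\beta$ modulates the strengths of $N$ vortices and $g$ is an external stream function.

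\begin{lemma}\label{row}
There is $C_0$ such that the following holds for large integers $N$. For $\beta\in\R$ and $g\in\mathcal H$ with $|\beta|+\|g\|\le N^{-C_0}$ there is a smooth vorticity $\om=\om[\beta,g]$, supported in $|z_2|\le1/N$, with $\int\om=-2\pi$. It is $O(1)$, together with all its derivatives in $(z,\beta,g)$. Set
\[
w=\nabla^\perp(G*\om+g),\qquad c=-\frac1{2\pi}\int\om w\,dz,\qquad m_k=\int\om\,e^{-k(z_2+iz_1)}dz .
\]
\begin{enumerate}[label={\rm(\alph*)}]
\item $\om(w-c)^\perp$ is the gradient of a function supported in $|z_2|\le1/N$. In particular $(w-c)\cdot\nabla w\equiv0$.
\item For $\beta=g=0$ the field $w^0=w$ has period $2\pi/N$ in $z_1$, the drift $c$ vanishes, and
$\|w^0\|_{L^2(|z_2|<2N^{-1/2})}\le CN^{-1/4}$.
\item $|\p_\beta m_1|\ge1/N$ at $\beta=g=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_j=2\pi j/N$ and $\Gamma_j=-\frac{2\pi}N(1+\beta\cos x_j)$ for $j\in\mathbb Z/N\mathbb Z$. Let $r=N^{-C_1}$, with a large absolute constant $C_1$. We look for
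\[
\om=\sum_j\om_j,\qquad\om_j=\Gamma_jr^{-2}\,\Theta_j\big((z-p_j)/r\big),\qquad|p_j-(x_j,0)|\le\frac1{2N},
\]
with $\Theta_j$ supported in the disc $B_2$.

\medskip\noindent\textbf{Step 1: the cores.} The function $\psi_j=g+G*\om-\frac1{2\pi}\log|\cdot|*\om_j$ is harmonic within distance $1/N$ of $p_j$. For $\xi\in B_3$ put
\[
H_j(\xi)=\Gamma_j^{-1}\big(\psi_j(p_j+r\xi)-\psi_j(p_j)-r\xi\cdot\nabla\psi_j(p_j)\big).
\]
Regarded as a function of $(\Theta,p,\beta,g)$, with the $\Theta_l$ bounded in $C^0$, it is at most $r^2N^C$ with three derivatives, where $C$ does not depend on $C_1$. So the system $\Theta_j=\Theta[H_j]$, with $\Theta[\cdot]$ from Lemma \ref{core}, is a contraction. Its solution is within $r^2N^C$ of $\Theta[0]$, in $C^2$ as a function of $(p,\beta,g)$.

By Lemma \ref{core}, each $\om_j$ is a function of $G*\om+g$ plus an affine function. Hence $\om_j(w-v_j)^\perp$ is the gradient of a function supported near $p_j$, for some constant vector $v_j$. Integrating, and using that a vortex induces no mean velocity on itself, we find
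\[
v_j=\Gamma_j^{-1}\!\int\om_j\nabla^\perp\psi_j\,dz=\nabla^\perp g(p_j)+\sum_{l\ne j}\Gamma_l\nabla^\perp G(p_j-p_l)+\text{error}.
\]
The error is at most $rN^C$ in $C^2$.

\medskip\noindent\textbf{Step 2: the positions.} It remains to make all the $v_j$ equal. At $\beta=g=0$ and $p_j=(x_j,0)$ they are equal by symmetry. They vanish there, since $\int\om\,\nabla^\perp G*\om=0$. Consider displacements $(\xi_j,\eta_j)$ of the $p_j$. On the axis we have
\[
\p_1G=\frac{\cot(z_1/2)}{4\pi},\qquad\p_2^2G=-\p_1^2G=\frac1{8\pi\sin^2(z_1/2)},\qquad\p_1\p_2G=0,
\]
and $\sum_{l\ne j}\cos x_l\cot\frac{x_j-x_l}2=(N-2)\sin x_j$. So the point-vortex part of $v_j$ has the linearization
\be\label{lin}
\Big((\cL\eta)_j,\ \ (\cL\xi)_j-\beta\,\frac{N-2}{2N}\sin x_j\Big),\qquad(\cL\xi)_j=\frac1{4N}\sum_{l\ne j}\frac{\xi_j-\xi_l}{\sin^2\frac{x_j-x_l}2}.
\ee
The eigenvalue of $\cL$ on $e^{inx_j}$ is $n(N-n)/(2N)$, which is at least $\frac14$ for $1\le n\le N-1$. Impose $\sum\xi_j=\sum\eta_j=0$ and regard the common velocity $c$ as an unknown. The system $v_j=c$ then has a differential with inverse $O(1)$, and its second derivatives are $O(1)$. The implicit function theorem solves it for $|\beta|+\|g\|\le N^{-C_0}$. Differentiating the equations gives the bounds on higher derivatives. This proves (a).

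For (b), it only remains to integrate the bound
\[
|w^0(z)|\le C+\frac{C}{N\,(r+\min_j|z-p_j|)}.
\]
For (c), \eqref{lin} gives $\p_\beta\eta_j=0$ and $\p_\beta\xi_j=\frac{N-2}{N-1}\sin x_j$, up to errors $rN^C$. Up to the same error,
\[
\p_\beta m_1=-\frac{2\pi}N\sum_j\Big(\cos x_j-i\,\frac{N-2}{N-1}\sin x_j\Big)e^{-ix_j}=-\frac{\pi}{N-1}.\qedhere
\]
\end{proof}

We now bring in the viscosity. Define $\ve$, $J$, $N$, $K$, $A$, $\lambda$ and $\delta$ by
\be\label{params}
\begin{gathered}
\ve=\nu^{1/320},\qquad\ve^{100}\le\ell_J<32\,\ve^{100},\qquad N=\lceil M_J\rceil,\qquad K=\lceil\log(1/\ve)\rceil,\\
A=\ell_J^{-1/2},\qquad\lambda=\frac{\ell_J}{200K},\qquad\delta^2=\frac{\nu}{A\lambda}.
\end{gathered}
\ee
Then $1/\lambda$ is an integer, $N$ is comparable to $\ve^{-20\kappa}$, and $K\le N$ for small $\nu$. Up to powers of $K$, the number $\delta$ is comparable to $\ve^{135}$. We call a quantity \emph{negligible} if it is $O(e^{-N^{1/3}})$ with any fixed number of derivatives. Such a quantity is smaller than every power of $\ve$, and we omit negligible terms from estimates.

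Until the end of Lemma \ref{discharge}, the \emph{wall units} of length, velocity and time are $\lambda$, $A$ and $\lambda/A$, and fields are $2\pi$-periodic in $x$ in these units. Then the viscosity is $\delta^2$ and the boundary condition at $y=0$ reads
\be\label{bc}
u_2=0,\qquad u_1=\varpi\,\delta\,\p_yu_1,\qquad 0\le\varpi=\frac1{\alpha^\nu\lambda\delta}\le\frac{\delta A}{c_0}=O(\ve^{85}).
\ee
Returning to physical units multiplies times, $L^2$ norms of velocities and $L^2$ norms of forces by, respectively,
\be\label{units}
\lambda/A=O(\ve^{150}),\qquad A\lambda^{1/2}\le1,\qquad A^2\lambda^{-1/2}=O(\ve^{-150}).
\ee

Fix a profile $P^-$ as before Lemma \ref{stage}, with $P^-=1$ on $[0,1]$, and let $P^+(y)=P^-(y+\frac1{200})$. Write $Z_j^\pm$ for the corresponding jets. In wall units put
\[
\Pi(y)=P^-\Big(\frac{y-K}{200K}\Big)\quad(y\ge K),\qquad\Pi(y)=1\quad(y\le K).
\]
Thus $\Pi=1$ for $y\le201K$ and $\Pi=0$ for $y\ge401K$.

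Let $\hat w$ be obtained from $w^0$ by cutting off the oscillating part of its stream function between $|z_2|=\frac12N^{-1/2}$ and $|z_2|=N^{-1/2}$. Only wavenumbers $k\ge N$ occur in that part, so $\hat w-w^0$ is negligible by \eqref{green}. Moreover $\hat w=\frac12\operatorname{sgn}(z_2)\,e_1$ for $|z_2|\ge N^{-1/2}$. The field
\[
\Xi_Y(x,y)=\Pi(y)\big(\tfrac12e_1+\hat w(x,y-Y)\big)
\]
is a jet whose lower edge, at height $Y$, is a uniform row of vortices. The fluid below the row is at rest. The next lemma modulates the row and couples it to the wall.

\begin{lemma}\label{wall}
For $0\le\beta\le\ve^5$ and $K-1\le Y\le2K+1$ there are a solenoidal field $\cU(x,y;\beta,Y)$ on $\T\times[0,\infty)$ and numbers $\mu(\beta,Y)=O(\ve^5)$ and $c_2(\beta,Y)$, all smooth, with the following properties.
\begin{enumerate}[label={\rm(\alph*)}]
\item $\cU$ satisfies \eqref{bc} and equals $\Pi e_1$ for $y\ge200K$. We have $\cU-\Xi_Y=O(\ve^5)$, and derivatives of $\cU$ of order $k$ are $O(\delta^{-k})$. For $\beta=0$, the quantities $\cU-\Xi_Y$, $\mu$ and $c_2$ are negligible.
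\item $c_2=O(\ve^{147})$. If $\beta=\ve^5$ and $Y\le2K$, then $c_2\gtrsim\ve^{149}$.
\item Suppose that $\dot\beta=O(\ve^{151})$, $\dot X=\frac12-\mu$ and $\dot Y=c_2$. Then $u=\cU(x-X,y;\beta,Y)$ satisfies $\cR(u)-\delta^2\Delta u\equiv\mathcal F$ with $\|\mathcal F\|_{L^2}=O(\ve^{151})$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: the outer flow.} Put the wall at $z_2=-Y$. Let $D\in C^\infty(\T)$ be small, with Fourier coefficients $D_k$. We ask that $G*\om+g-D$ be constant on the wall. By \eqref{green}, this holds if
\be\label{image}
g=\sum_{k\ge1}\frac{\operatorname{Re}(m_ke^{ikz_1})}{2\pi k}\,e^{-k(z_2+2Y)}+\sum_{k\ne0}D_k\,e^{ikz_1-|k|(z_2+Y)},
\ee
where the $m_k$ are the moments of $\om[\beta,g]$. These moments and their derivatives in $(\beta,g)$ are $O(e^{k/N})$. So \eqref{image} is a fixed point problem in $\mathcal H$ with Lipschitz constant $O(e^{-2Y})=O(\ve^2)$. Its solution defines $w$ and $c$ on $z_2\ge-Y$, smoothly in $(\beta,Y,D)$ and with derivatives $O(1)$.

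At $\beta=g=0$ we have $m_k=0$ for $k<N$. Hence at $\beta=D=0$ the solution $g$ and its $Y$-derivatives are negligible.

First take $D=0$. Then $g=O(\beta e^{-2Y})$ in $\mathcal H$, and $c=-\frac1{2\pi}\int\om\nabla^\perp g$ obeys the same bound. On the wall,
\[
w_1-c_1=-\tfrac12+s(z_1),\qquad s=-c_1+\frac1\pi\sum_{k\ge1}e^{-kY}\operatorname{Re}(m_ke^{ikz_1}).
\]
We also have $m_1=\beta\,\p_\beta m_1|_{\beta=g=0}+O(\beta^2+\beta e^{-2Y})$. By Lemma \ref{row}(c), the slip $s$ and its first Fourier coefficient $s_1$ satisfy
\be\label{slip}
\|s\|_{C^k}=O(\beta e^{-Y}),\qquad|s_1|\gtrsim\beta e^{-Y}\quad\text{if }\beta=\ve^5 .
\ee

\medskip\noindent\textbf{Step 2: the boundary layer.} Let $\zeta=y/\delta$. We look for a constant $\mu$ and a smooth function $B(x,\zeta)$, rapidly decaying in $\zeta$, with
\be\label{prandtl}
-\tfrac12B_x-B_{\zeta\zeta}=-\cQ(s,B),\qquad B(x,0)+s(x)=\mu,
\ee
where
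\[
\cQ(s,B)=(sB)_x+BB_x-\Big(\zeta s'+\int_0^\zeta B_x\,d\zeta'\Big)B_\zeta .
\]
If the right side of \eqref{prandtl} is a given Schwartz function, there is a unique solution $(B,\mu)$ with $B$ Schwartz, and it depends continuously on the data. Indeed, a mode $k\ne0$ solves a Dirichlet problem for $-\p_\zeta^2+\lambda_k^2$, where $\lambda_k=\frac12|k|^{1/2}(1-i\operatorname{sgn}k)$. The mode $k=0$ is integrated twice from infinity, and its boundary value determines $\mu$.

Starting from $B=0$, we iterate this linear solution $30$ times. The result $(B,\mu)$ is a polynomial function of $s$ and satisfies the boundary condition exactly. Since $\cQ$ is quadratic, the error in the equation vanishes to order $31$ in $s$. By \eqref{slip} it is $O(\delta)$ in every Schwartz seminorm. The displacement
\be\label{disp}
d(x):=-\int_0^\infty B\,d\zeta=\sum_{k\ne0}\frac{s_k}{\lambda_k}e^{ikx}+O\big((\beta e^{-Y})^2\big)
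\ee
then satisfies
\be\label{work}
-\av{s\,d'}=\sum_k|k|^{1/2}|s_k|^2+O\big((\beta e^{-Y})^3\big).
\ee

\medskip\noindent\textbf{Step 3: the drift.} From now on $w$ and $c$ denote the solution of Step 1 with $D=\delta d$, while $s$, $B$ and $\mu$ are left unchanged. Taylor expansion at the wall and incompressibility give, for $y=z_2+Y\le1$,
\be\label{taylor}
w_1-c_1=-\tfrac12+s+O(\delta(1+\zeta)),\qquad w_2=\delta(d'-\zeta s')+O(\delta^2(1+\zeta)^2).
\ee
These expansions may be differentiated in $z_1$, and $w_2=\delta d'$ exactly on the wall. Integrate the identity $\om w_2=\frac12\p_1(w_2^2-w_1^2)-\p_2(w_1w_2)$ over $z_2>-Y$. This gives
\[
c_2=-\av{w_1w_2}\big|_{z_2=-Y}=-\delta\av{s\,d'}+O(\delta^2).
\]
Together with \eqref{slip} and \eqref{work}, this proves (b), because $\delta\beta^2e^{-2Y}$ ranges from about $\ve^{149}$ at $Y=2K$ to about $\ve^{147}$ at $Y=K$ when $\beta=\ve^5$.

\medskip\noindent\textbf{Step 4: the composite flow.} Set
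\[
u^o=w(x,y-Y)+(\tfrac12-\mu-c_1)e_1,\qquad u^b=\nabla^\perp\Big(\delta\int_{y/\delta}^\infty B\,d\zeta'\Big),\qquad u^c=\nabla^\perp\big(n(x)\,y\,e^{-y/\delta}\big).
\]
At $y=0$ the normal component of $u^o+u^b$ vanishes by \eqref{disp}. Its tangential component is $O(\delta)$ by \eqref{prandtl} and \eqref{taylor}. Also $u_2^c=0$, $u^c_1=-n$ and $\delta\p_yu_1^c=2n$ there. So \eqref{bc} holds exactly for the sum of the three fields if
\[
n=\frac{(1-\varpi\delta\p_y)(u_1^o+u_1^b)|_{y=0}}{1+2\varpi}=O(\ve^{85}).
\]
Above the row, the average of $u^o$ is $(1-\mu-c_1)e_1$. Let $\chi(y)$ equal $1$ for $y\le190K$ and $0$ for $y\ge200K$. For $y\ge190K$ we replace this average by $(\Pi-\chi(\mu+c_1))e_1$, and we multiply the rest of the stream function, which decays as $y\to\infty$, by $\chi$. This defines $\cU$. The part that is cut off is $O(\ve^{187})$. Property (a) follows from the construction.

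\medskip\noindent\textbf{Step 5: the residual.} Let $X$, $Y$ and $\beta$ vary as in (c), and evaluate all fields at $x-X$. The cores move with velocity $(\dot X,\dot Y)$, and $u^o-(\dot X,\dot Y)=w-c$. Therefore
\[
\cR(u^o)=(w-c)\cdot\nabla w+\dot\beta\,\p_\beta u^o+\dot Y\,\p_Yu^o ,
\]
where the parameter derivatives are taken at fixed $z$. The first term is a gradient by Lemma \ref{row}(a). The second is $O(\ve^{151})$. The derivative $\p_Yu^o$ is negligible at $\beta=0$, so it is $O(\ve^5)$, and the third term is $O(\ve^{152})$. The viscous term is $\delta^2\Delta u^o=O(\ve^{270})$.

Adding $u^b$ contributes parameter derivatives, which obey the same bounds, and the expression
\[
(w-c_1e_1+u^b)\cdot\nabla u^b+u^b\cdot\nabla w-\delta^2\Delta u^b .
\]
Here $u^b=(B,\,\delta\int_\zeta^\infty B_x)$. By \eqref{disp} and \eqref{taylor},
\[
w_2+u^b_2=-\delta\Big(\zeta s'+\int_0^\zeta B_x\Big)+O(\delta^2(1+\zeta)^2).
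\]
So the first component of the expression equals $-\frac12B_x-B_{\zeta\zeta}+\cQ(s,B)$, up to $O(\delta)$ times a rapidly decaying function of $\zeta$. Every term in the second component is of the latter form. By Step 2 the $L^2$ norm of the expression is $O(\delta^{3/2})=O(\ve^{202})$.

The terms containing $u^c$ are $O(\ve^{85})$ times a rapidly decaying function of $\zeta$. Their $L^2$ norm is $O(\ve^{85}\delta^{1/2})=O(\ve^{152})$. Finally, the modification for $y\ge190K$ contributes $O(\ve^{187})$, together with parameter derivatives of $\mu+c_1$, which were estimated above. This proves (c).
\end{proof}

The drift of the row removes the lowest part of the jet. Let $y_\nu=K\lambda=\ell_J/200$.

\begin{lemma}\label{discharge}
For small $\nu$ there is a smooth solenoidal field $u$ in $\Omega$, on a physical time interval of length $6\tau_J$, which equals $Z_J^-(y-y_\nu)e_1$ near the initial time and $Z_J^+(y-2y_\nu)e_1$ near the final time. It satisfies the boundary condition, is supported in $y\le3\ell_J$, and has period $2\pi\lambda$ in $x$. In physical units,
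\begin{gather*}
\|u\|_{L^2}\le C,\qquad\|\PP(\cR(u)-\nu\Delta u)\|_{L^2}\le CM_J^{-1/8},\\
\|u\|_{H^3}+\|\p_tu\|_{H^1}\le\ell_J^{-C},\qquad\nabla u=O(\ve^{-285}).
\end{gather*}
\end{lemma}

\begin{proof}
We work in wall units. Let $\Sigma$ be a smooth step, with derivatives $O(1)$, which equals $0$ for $z_2\le-2N^{-1/2}$, equals $\frac12$ for $|z_2|\le N^{-1/2}$, and equals $1$ for $z_2\ge2N^{-1/2}$. Put $U_Y=\Sigma(y-Y)\Pi(y)$. Outside Step 3 below, all fields vanish near the wall and $\delta^2\Delta u=O(\ve^{270})$.

\medskip\noindent\textbf{Step 1: preparing the edge.} The initial jet is $\Pi(y)\,\vartheta(M_J(y-K)/200K)$. Its physical $L^2$ distance from $U_K$ is at most $CN^{-1/4}$. We join the two by a ramp of physical duration $\tau_J$, with force at most $CN^{-1/4}/\tau_J\le CM_J^{-1/8}$.

\medskip\noindent\textbf{Step 2: creating the row.} Let $\chi(t)$ be a smooth step from $0$ to $1$ of physical duration $\tau_J$, and set
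\[
u=(1-\chi)\,U_Ke_1+\chi\,\Xi_K(x-t/2,y).
\]
For $|y-K|\le N^{-1/2}$ this equals $\frac12e_1+\chi\hat w$, and elsewhere it is a parallel flow. Hence
\[
\cR(u)=\dot\chi\,(\Xi_K-U_Ke_1)+\chi^2\,\hat w\cdot\nabla\hat w .
\]
By Lemma \ref{row}, the last term is a gradient up to a negligible error, and $\|\Xi_K-U_Ke_1\|_{L^2}\le CN^{-1/4}$. By \eqref{units}, the physical force is again at most $CM_J^{-1/8}$.

\medskip\noindent\textbf{Step 3: the drift.} We use the flow of Lemma \ref{wall}(c), starting from $\beta=0$ and $Y=K$. Raise $\beta$ smoothly to $\ve^5$ in a time $\ve^{-146}$. During this time $Y$ changes by $O(\ve)$. Keep $\beta=\ve^5$ until $Y=2K$, which takes a time $O(\ve^{-149})$. Then lower $\beta$ to $0$ in a time $\ve^{-146}$. We end at a height $Y_*=2K+O(\ve)$. By \eqref{units}, both the physical duration and the physical force are $O(\ve)$, and so are smaller than $\tau_J$.

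We keep $\beta=0$ for a unit time at both ends of this step. There the flow differs negligibly from a translate of $\Xi_K(x-t/2,y)$ or of $\Xi_{Y_*}(x-t/2,y)$. We pass to these flows by a partition of unity in time. This preserves the boundary condition and adds a negligible force.

\medskip\noindent\textbf{Step 4: removing the row.} Repeat Step 2 at height $Y_*$, with $\chi$ decreasing from $1$ to $0$, to reach $U_{Y_*}e_1$. The final jet is $\Pi(y)\,\vartheta(M_J(y-2K)/200K)$. It is within $CN^{-1/4}$ of $U_{Y_*}$ in the physical $L^2$ norm, so a last ramp completes the construction. The flow is kept steady for the remaining time.

The other bounds follow from Lemmas \ref{row} and \ref{wall}(a). In particular $\nabla u=O(A/(\lambda\delta))=O(\ve^{-285})$.
\end{proof}

We can now assemble the solutions. Fix $\kappa$ small enough for the preceding lemmas, and put $t_j=3\sum_{i\ge j}\tau_i$. Choose $j_0$ so large that Lemma \ref{stage} applies for $j\ge j_0$, that $t_{j_0}<\frac14$, and that $4M_{j_0}\ell_{j_0}<1$. For each sign define a field $u^\pm$ on $[-\frac12,0)$ as follows. It ramps from $0$ to $Z_{j_0}^\pm e_1$ on $[-\frac12,-t_{j_0}]$. On $[-t_j,-t_{j+1}]$ it is the field of Lemma \ref{stage} for the profile $P^\pm$. Set
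\[
u=u^-\quad\text{for }t<0,\qquad u(t,x,y)=(u_1^+,-u_2^+)(-t,-x,y)\quad\text{for }t>0 .
\]
This reflection is a symmetry of the Euler equations that fixes parallel flows, so \eqref{stageb} holds for both signs of $t$. Let $f=\PP\cR(u)$ for $t\ne0$, and let $f(0)=0$. Define
\[
u^\nu(t,x,y)=\begin{cases}u(t,x,y-y_\nu),&-\frac12\le t\le-t_J,\\ u(t,x,y-2y_\nu),&\ \ t_J\le t\le\frac12 .\end{cases}
\]
On $[-t_J,t_J]$ we use the field of Lemma \ref{discharge}, extended by its steady end states. Then $u^\nu$ is smooth, satisfies the boundary condition, and vanishes near $t=\pm\frac12$. We extend it periodically and define $f^\nu$ by \eqref{force}.

\medskip\noindent\textbf{Proof of (i).} Outside the interval of Lemma \ref{discharge}, \eqref{stageb} gives
\[
\nu\|\Delta u^\nu\|_{L^2}=O(\ve^{320-310})=O(\ve^{10}).
\]
Hence for $j_0\le j<J$ and $t_{j+1}\le|t|\le t_j$, and also for $j=J$ and $|t|\le t_J$, we have
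\[
\|f^\nu(t)\|_{L^2}\le CM_j^{-1/8},\qquad\|f^\nu(t)\|_{H^1}\le\ell_j^{-C}.
\]
The force $f$ obeys the same bounds on every stage. Interpolating, we find $\sigma>0$ such that
\[
\|f^\nu(t)\|_{H^\sigma}+\|f(t)\|_{H^\sigma}\le CM_j^{-1/16}\qquad\text{for }|t|\le t_j,\quad j_0\le j\le J .
\]
For fixed $j$ and $|t|\ge t_j$, the field $u^\nu$ is a translate of the smooth field $u$ by a distance that tends to zero. So $f^\nu\to f$ in $C^\infty$ there. This proves (i).

\medskip\noindent\textbf{Proof of (ii) and (iii).} The energy is bounded by Lemmas \ref{stage} and \ref{discharge}. On stage $j$, and on $[-t_J,t_J]$ with $j=J$, interpolation gives $\|u^\nu\|_{H^\sigma}^2\le C\ell_j^{-C\sigma}$. After decreasing $\sigma$ we have $\sum_jt_j\ell_j^{-C\sigma}<\infty$, which is the bound in $L^2(I;H^\sigma)$. For $|t|\le t_j$, both $u^\nu$ and $u$ are supported in $y\le4M_j\ell_j$. For $|t|\ge t_j$ they are translates of one another. The convergence statements in (ii) follow, and they allow us to pass to the limit in the weak form of \eqref{NS}. By Lemma \ref{stage},
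\[
\tfrac12\|u(0^-)\|_{L^2}^2-\tfrac12\|u(0^+)\|_{L^2}^2=\pi\int_0^\infty\big((P^-)^2-(P^+)^2\big)\,dy=\frac\pi{200},
\]
where $\|u(0^\pm)\|_{L^2}$ denote the one-sided limits of the norm.

\medskip\noindent\textbf{Proof of (iv) and (v).} The energy identity over one period is
\be\label{energy}
\nu\int_I\!\int_\Omega|\nabla u^\nu|^2+\frac\nu{\alpha^\nu}\int_I\!\int_{\p\Omega}|\p_yu_1^\nu|^2=\int_I\!\int_\Omega f^\nu\cdot u^\nu .
\ee
Within distance $c\nu$ of $\p\Omega$, the field $u^\nu$ vanishes except on the time interval of Lemma \ref{discharge}, where $\nabla u^\nu=O(\ve^{-285})$. So the dissipation in that layer and the boundary term in \eqref{energy} are both $O(\nu^2\ve^{-570})=O(\ve^{70})$. This proves (v).

By (i) and (ii), the right side of \eqref{energy} tends to $\int_I\int_\Omega f\cdot u$. The field $u$ is a smooth Euler solution for $t\ne0$ and vanishes at $t=\pm\frac12$. So this integral equals the energy jump $\pi/200$, which proves \eqref{anomaly}. By (ii), any limit of the measures $\nu|\nabla u^\nu|^2$ is supported in $\{t=y=0\}$. It is invariant under translations in $x$, because at each time with $|t|\le t_j$ the field $u^\nu$ has a period at most $2\pi\ell_j$. This identifies the limit and completes the proof of Theorem \ref{theorem}.\qed

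\begin{rem}
The modulation $\beta$ acts as a switch. A uniform row has no appreciable far field, so it can be created slowly, and hence with a small force, without the wall noticing it. A modulation of size $\ve^5$ is cheap to turn on. It is still large enough for the wall to remove a fixed fraction of the energy in a time $O(\ve)$.
\end{rem}

\section{Proof of Proposition \ref{prop}}

The energy inequality bounds $u^\nu$ in $L^\infty(I;L^2)$. The vorticity vanishes initially, and it vanishes on the boundary if there is one. So the enstrophy balance gives
\[
\nu\int_I\|\Delta u^\nu\|_{L^2}^2\,dt\le-\int_I\!\int f^\nu\cdot\Delta u^\nu\le C\|f^\nu\|_{L^2H^\sigma}\|u^\nu\|_{L^2H^{2-\sigma}} .
\]
In the channel, the last step uses that $H^\sigma_0=H^\sigma$ for $\sigma<\frac12$. Let $X=\|\Delta u^\nu\|_{L^2L^2}$. Elliptic regularity and interpolation yield $\nu X^2\le C(1+X)^{1-\sigma/2}$, so $X\le C\nu^{-2/(2+\sigma)}$ for $\nu\le1$. Therefore
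\[
\nu\int_I\|\nabla u^\nu\|_{L^2}^2\,dt=-\nu\int_I\!\int u^\nu\cdot\Delta u^\nu\le C\nu X\le C\nu^{\sigma/(2+\sigma)} .\qed
\]

\section{Discussion}

Theorem \ref{theorem} and Proposition \ref{prop} apply to the same family of forces. These forces produce a finite loss of energy between no-slip walls, and a loss of order $\nu^{\sigma/(2+\sigma)}$ between free-slip walls. The energy that is lost is not injected at small scales, since the force tends to zero in $H^\sigma$ as the singular time approaches. Extending the solutions trivially in a third periodic direction gives the same conclusions in a three-dimensional channel.

The Onsager-type criteria for bounded domains in \cite{DN18,BTW19} combine interior regularity with hypotheses on the flow near the wall. Our example shows that such hypotheses cannot be dropped for actual inviscid limits, even when the interior regularity is $C^\infty$ uniformly in $\nu$. For the same reason, the interior conclusions of \cite{BLL26} have no counterpart up to the boundary for forces of this class.

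When the Euler solution is smooth up to the wall, Kato's theorem \cite{K84} says that the total dissipation vanishes as soon as the dissipation in a layer of width $c\nu$ does. Parts (iv) and (v) show that this fails once the Euler solution is singular at a single instant on the wall. Our Stokes layer has width $\delta\lambda\approx\nu^{47/64}$, far larger than Kato's layer. A simulation or experiment that finds no dissipation at the scale $\nu$ therefore does not, on that ground alone, exclude an anomaly at the wall.

The exponent $\sigma$ that we obtain is very small. Creating the vortex row changes the velocity by a large amount on a thin set, so uniformly convergent forces would need a new idea. Our solutions are also presumably very unstable, and we do not know whether the anomaly persists for a force independent of $\nu$, or without a force. Failure of the inviscid limit for an Euler flow that is smooth up to the wall would require dissipation inside Kato's layer, which the present construction does not reach.

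\appendix
\section{Vortex cores}

For $\Theta\in C^0(\bar B_2)$, extended by zero, let $\mathcal N\Theta=\frac1{2\pi}\log|\cdot|*\Theta$.

\begin{lemma}\label{core}
There is $F\in C^\infty(\R)$, vanishing on $[\frac1{100},\infty)$, with the following property. For every sufficiently small bounded harmonic function $H$ on $B_3$ there are $\Theta=\Theta[H]\in C_c^\infty(B_2)$ and an affine function $L$ such that
\be\label{coreeq}
\Theta=F(\mathcal N\Theta+H+L)\quad\text{on }\bar B_2,\qquad\int\Theta\,d\xi=1,\qquad\int\xi\,\Theta\,d\xi=0 .
\ee
The argument of $F$ exceeds $\frac1{100}$ on $\frac32\le|\xi|\le2$. The map $H\mapsto\Theta[H]$ is smooth into every $C^k$, with bounded derivatives.
\end{lemma}

\begin{proof}
Let $v$ be a positive radial solution of $-\Delta v=v^3$ in $B_1$ with $v=0$ on $\p B_1$, and let $m=\int v^3$. Put $\psi_0=-v/m$ in $B_1$ and $\psi_0=\frac1{2\pi}\log|\xi|$ outside. Then $\Theta_0=\Delta\psi_0$ solves \eqref{coreeq} with $H=L=0$ and with the $C^2$ function $F_0(s)=m^2\max(-s,0)^3$.

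The linearization of \eqref{coreeq} in $(\Theta,L)\in C^0(\bar B_2)\times\R^3$ is Fredholm of index zero, because $\mathcal N$ is compact. Let $(\dot\Theta,\dot L)$ be in its kernel. Then $\phi=\mathcal N\dot\Theta+\dot L$ solves $\Delta\phi=F_0'(\psi_0)\phi$ in $\R^2$, and $\Delta\phi$ has zero mass and zero first moments. We consider its angular modes $n$.

For $n=0$, the regular solutions are the multiples of $\xi\cdot\nabla\psi_0+\psi_0$. The Laplacian of this function has mass $1$, so this mode vanishes. For $n=1$, the regular solutions are the combinations of $\p_1\psi_0$ and $\p_2\psi_0$. Their Laplacians have nonzero first moments, so this mode vanishes too. For $n\ge2$ the radial profile $\phi_n(\varrho)$ decays at infinity, so
\[
\int_0^\infty\Big(\phi_n'^2+\Big(\frac{n^2}{\varrho^2}+F_0'(\psi_0)\Big)\phi_n^2\Big)\varrho\,d\varrho=0 .
\]
The same quadratic form with $n^2$ replaced by $1$ is nonnegative, since $\psi_0'>0$ solves the corresponding equation. Hence $\phi_n=0$. Thus $\phi=0$, and the linearization is invertible.

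The implicit function theorem now solves \eqref{coreeq} for small $H$ and for all $F$ close to $F_0$ in $C^2_{\rm loc}$. We fix $F$ to be a sufficiently fine mollification of $F_0$. On $\frac32\le|\xi|\le2$ the argument of $F$ is close to $\psi_0\ge\frac1{2\pi}\log\frac32>\frac1{20}$, so $\Theta$ vanishes there. Smoothness and the bounds follow by differentiating \eqref{coreeq} and using elliptic regularity.
\end{proof}

\end{document}
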